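# Time-asymptotic stability of liquid–vapor Riemann solutions for viscous-dispersive heat-conducting fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time behavior of the one-dimensional Navier–Stokes–Fourier–Korteweg system when one far-field state is liquid and the other is vapor, both close to saturation. The result covers the van der Waals fluid at every subcritical temperature, with arbitrary viscosity, heat conductivity and capillarity. Small perturbations of the diffuse interface converge uniformly to a composite wave. Its outer parts are viscous-dispersive shocks or rarefaction waves, in any combination. Its middle part is a Neumann similarity solution of the Stefan problem, which carries the interface along $x=\lambda\sqrt t+O(t^{1/4})$. Consequently, the vanishing dissipation limit selects a phase boundary with zero mass flux, whatever the transport coefficients.

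## 1. Introduction

In Lagrangian mass coordinates, a viscous, heat-conducting fluid with internal capillarity obeys the Navier–Stokes–Fourier–Korteweg (NSFK) system of Dunn and Serrin [DS]:
$$
\begin{aligned}
&v_t-u_x=0,\\
&u_t+P_x=(\nu u_x)_x,\qquad P:=p+Kv_{xx}+\tfrac12K'v_x^2,\\
&\theta s_t=(k\theta_x)_x+\nu u_x^2 .
\end{aligned}\tag{1.1}
$$
The unknown $U=(v,u,s)$ consists of the specific volume, velocity and entropy. A smooth internal energy $e(v,s)$ with $e_{ss}>0$ determines $p=-e_v$ and $\theta=e_s>0$. We write $\hat p(v,\theta)$ for the pressure as a function of volume and temperature. The coefficients $\nu,k,K$ are smooth positive functions of $v$. The usual choice is $\nu=\mu/v$, $k=\alpha/v$, $K=\kappa/v^5$.

The capillary terms were introduced to describe the layer between a liquid and its vapor. Accordingly, we fix two states $U_*^\pm=(v_*^\pm,0,s_*^\pm)$, with $v_*^-<v_*^+$, that have a common temperature $\theta_*$ and pressure $p_*$. We assume:

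* **(H1)** $\hat p_v(v_*^\pm,\theta_*)<0$, and $\int_{v_*^-}^v(p_*-\hat p(v',\theta_*))\,dv'$ is positive on $(v_*^-,v_*^+)$ and vanishes at $v_*^+$ (Maxwell's rule).
* **(H2)** $s_*^+\ne s_*^-$ (nonzero latent heat).
* **(H3)** $p_{vv}(v_*^\pm,s_*^\pm)\neq0$ (genuine nonlinearity).

For the van der Waals fluid, $\hat p=R\theta/(v-b_0)-a_0/v^2$ and $e=c_v\theta-a_0/v$, the Maxwell states of every subcritical isotherm satisfy (H1) and (H2). With $\gamma=1+R/c_v$ one has $p_{vv}=\gamma(\gamma+1)R\theta/(v-b_0)^3-6a_0/v^4$. Hence $\hat p_v<0$ implies (H3) whenever $\gamma(\gamma+1)\ge3$, in particular for $\gamma\ge4/3$.

For single-phase flow, the stability of shocks and rarefaction waves goes back to Matsumura and Nishihara [MN1, MN2]. Contact waves combined with rarefaction waves were treated by Huang, Li and Matsumura [HLM]. Kang, Vasseur and Wang [KVW] settled generic Riemann solutions of the Navier–Stokes–Fourier system, using the method of $a$-contraction with shifts [KV]; see [KMV] for shocks of general systems. Han and Kim [HK] extended the result of [KVW] to (1.1), with the profiles of [H]. Their fluid is an ideal gas, which has no phase transition.

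Much less is known for two phases. In the isothermal model, traveling waves select moving phase boundaries through a kinetic relation that depends on viscosity and capillarity [S1, AK, CLSW]. Their linear stability was studied in [Z]. Stationary two-phase states were shown to be stable in [HoK, CHNPS] without capillarity, and in [GKT] for isothermal Korteweg flow in a bounded domain or periodic cell. Non-isothermal traveling waves were analyzed in [S2, Gr, NT].

Latent heat changes the problem. A moving discontinuity must satisfy $[e+pv]=\frac12(v_l+v_r)[p]$, where $[\,\cdot\,]$ is the jump from left to right. By (H2), this is impossible between states near $U_*^-$ and $U_*^+$ (compare [HT]). So no traveling wave describes the phase change near saturation. To our knowledge, the large-time state of (1.1) has not been identified for distinct liquid and vapor far fields near saturation. We identify it here and prove its stability.

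We first describe the elementary waves. Let the far-field states $U_\pm$ be such that $\delta:=|U_--U_*^-|+|U_+-U_*^+|$ is small.

*The Riemann solution.* By (H3) and the implicit function theorem, there are unique states $U_m^\pm$ near $U_*^\pm$, with common pressure $p_m$ and velocity $u_m$, such that a 1-wave joins $U_-$ to $U_m^-$ and a 3-wave joins $U_m^+$ to $U_+$. Together with a stationary jump at $x=0$, these waves form the *Riemann solution* of the Euler system. We define $\mathcal W_\pm(t,x)$ as follows:

* For a rarefaction wave, possibly of zero strength, it is the centered wave.
* For a shock of speed $\sigma_\pm$ and strength $\delta_S=|U_\pm-U_m^\pm|$, it is the profile of Lemma 2.2 placed at a point $X_\pm(t)$.

*The diffuse interface.* By (H2), Maxwell's rule at pressure $p_m$ determines a temperature $\theta_I$ near $\theta_*$. The interface is $U^I=(V,u_m,S)(y)$, where $\theta(V,S)=\theta_I$ and $V$ is the increasing heteroclinic solution of
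$$
K(V)V''+\tfrac12K'(V)V'^2+\hat p(V,\theta_I)=p_m,\qquad 2V(0)=V(-\infty)+V(\infty).
$$
Its latent heat is $\ell=\theta_I[S]$, where $[S]=S(\infty)-S(-\infty)$. We write $U_*^I$ for the interface when $\delta=0$.

*The Stefan wave.* On each of the two branches of the isobar $p=p_m$, use $\Theta=\int_{\theta_I}^\theta k\,d\theta$ as the parameter. Let $\mathsf v_\pm(\Theta)$ and $\mathsf s_\pm(\Theta)$ be the volume and entropy, let $\mathsf c_\pm=\theta\mathsf s_\pm'>0$, and let $\Theta_\pm$ correspond to $U_m^\pm$. Neumann's similarity solution of the Stefan problem is the small solution $(\Theta_0,\lambda)$ of
$$
\Theta_0''+\tfrac12(\xi+\lambda)\mathsf c_\pm(\Theta_0)\Theta_0'=0\ \ (\pm\xi>0),\quad \Theta_0(0)=0,\quad\Theta_0(\pm\infty)=\Theta_\pm,\quad[\Theta_0']=-\tfrac12\ell\lambda .\tag{1.2}
$$
The implicit function theorem in $(\Theta_0'(0\pm),\lambda)$ gives its existence and uniqueness, Gaussian decay of $\Theta_0'$, and
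$$
\lambda=-\frac{2}{\ell\sqrt\pi}\sum_\pm\sqrt{\mathsf c_\pm(0)}\,\Theta_\pm+O(\delta^2).
$$
For $\pm y>0$ we set $U^N(t,y)=(\mathsf v_\pm,u_m,\mathsf s_\pm)(\Theta_0(y/\sqrt t))-U^I(\pm\infty)$. By time $t$, this wave has produced the volume $m\sqrt t$, where
$$
m=\sum_\pm\int_{\pm\xi>0}\big(\mathsf v_\pm(\Theta_0)-v_m^\pm\big)\,d\xi-\lambda(v_m^+-v_m^-).\tag{1.3}
$$

Fix a smooth $j$ with $j=0$ for $x\le-1$ and $j=1$ for $x\ge1$. Set
$$U^\sharp=U^I_*+(1-j)(U_--U_*^-)+j(U_+-U_*^+),\qquad \mathcal H=H^2\times H^1\times H^1 .$$

**Theorem 1.1.** *Assume (H1)–(H3). There is $\varepsilon_0>0$ with the following property. Suppose that $\delta\le\varepsilon_0$, that $\|U_0-U^\sharp\|_{\mathcal H}\le\varepsilon_0$, and that each shock in the Riemann solution satisfies*
$$
\delta\,|\log\delta_S|\le\varepsilon_0.\tag{1.4}
$$
*Then (1.1) has a unique global solution with data $U_0$ and $U-U^\sharp\in C([0,\infty);\mathcal H)$. There are an interface position $X(t)$ and, for each shock, a position $X_\pm(t)$ such that*
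$$
\lim_{t\to\infty}\sup_{x\in\mathbb R}\Big|U(t,x)-U^I(x-X(t))-U^N(t,x-X(t))-\sum_\pm\big(\mathcal W_\pm(t,x)-U_m^\pm\big)\Big|=0 .\tag{1.5}
$$
*Moreover,*
$$
X(t)=\lambda\sqrt t+O(t^{1/4}),\qquad X_\pm(t)=\sigma_\pm t+\beta_\pm m\sqrt t+o(\sqrt t),\tag{1.6}
$$
*where the constants $\beta_\pm\ne0$ do not depend on $U_0$.*

The function $U(t/\epsilon,x/\epsilon)$ solves (1.1) with coefficients $(\epsilon\nu,\epsilon k,\epsilon^2K)$. The theorem therefore has the following immediate consequence.

**Corollary 1.2.** *As $\epsilon\to0$, these solutions converge to the Riemann solution with a stationary phase boundary. The convergence is locally uniform in $t>0$, away from the shocks and from $x=0$. The limit does not depend on $\nu$, $k$ or $K$.*

**Remark 1.3.**

1. Evaporation and condensation are both covered, and $U_\pm$ may be metastable. No zero-mass condition or spectral hypothesis is imposed.
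2. The rate $\lambda$ does not depend on viscosity or capillarity, unlike the speed of an isothermal phase boundary.
3. The jump across the interface is large, but the other waves are weak. Large rarefaction waves, which [HK] allows in one phase, are not treated.
4. Condition (1.4) is technical. It excludes only nonzero shocks weaker than $e^{-\varepsilon_0/\delta}$.

### Novelty of the paper

There are three difficulties that do not occur for an ideal gas.

First, when $m\ne0$, the Stefan wave acts as a piston with velocity of order $t^{-1/2}$. It radiates sound, much as a suddenly heated wall does [T], and the energy of this sound diverges logarithmically. At a shock, the sound causes the drift in (1.6) and leaves an entropy wake. At a rarefaction wave, it may steepen into a secondary shock. We include all of this in the reference wave. On a rarefaction side, the reference wave solves a Burgers equation whose decreasing part is transported by the perturbation itself. This extends the shift of [KV] from one point to a whole profile, and it resembles nudging in data assimilation [AOT].

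Second, the shift of the interface produces a term that exceeds the dissipation by a factor $t^{1/4}$. We remove it by a normal form acting on all scales (Appendix A).

Third, the density gradient is not dissipated near the interface, because a change of pressure changes the profile. We estimate the total pressure $P$ instead. We then use the latent heat to tie the temperature at the interface to the pressure.

Our weight for the transversal fields follows Goodman [Go] and [KV]. The multiplier in Section 5.2 is related to the heat-kernel estimate of [HLM].

Section 2 constructs the reference wave. Section 3 states the a priori estimate and derives Theorem 1.1 from it. Sections 4 and 5 and Appendix A prove the estimate.

## 2. Preliminaries

We choose three parameters in order: a small $\varepsilon$, a large $t_0$, and a small $\varepsilon_0$. After a translation of time, the data are prescribed at $t=t_0$. The constants $C$ and $c_0>0$ do not depend on these parameters.

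The symbol $\iota$ denotes any quantity that, for fixed $\varepsilon$, can be made arbitrarily small by taking $t_0$ large and then $\varepsilon_0$ small. Thus $C(\varepsilon)\iota=\iota$.

We write $F=\mathcal O(h)$ if $|(t\partial_t)^i\partial_y^jF|\le C_{ij}h$ for all $i,j$. We write $\|\cdot\|$ for the $L^2(\mathbb R)$ norm, and $|\partial U|$ for the sum of the absolute values of the $x$-derivatives of orders one to four. Fix an even $\zeta\in C_c^\infty(-2,2)$ that equals $1$ on $[-1,1]$ and is nonincreasing in $|y|$.

We abbreviate (1.1) as $U_t=\mathcal N(U)$ and set $\mathcal R(U)=U_t-\mathcal N(U)$. Up to terms at least quadratic in the derivatives,
$$\mathcal N(U)=-\mathbb A(U)U_x+\mathbb B_0(U)U_{xx}+\mathbb C(U)U_{xxx}.$$
Let $c_\pm=\sqrt{-p_v(U_m^\pm)}$. We describe only the 3-wave and write $c=c_+$. The 1-wave is treated through the reflection $(x,u)\mapsto(-x,-u)$, and its contributions are omitted from most formulas.

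### 2.1. Diffuse interface

The linearization of $-P$ at the interface, at fixed temperature, is
$$
\mathcal L\phi=-(K(V)\phi')'-\big(\hat p_v+K'V''+\tfrac12K''V'^2\big)\phi .
$$

**Lemma 2.1.** *The operator $\mathcal L$ is nonnegative, its kernel is spanned by $V'$, and*
$$
\|\phi\|_{H^1}^2\le C\langle\mathcal L\phi,\phi\rangle+C\Big(\int\zeta\phi\Big)^2,\qquad\|\phi\|_{H^2}\le C\|\mathcal L\phi\|+C\Big|\int\zeta\phi\Big| .\tag{2.1}
$$
*Moreover, $\int\hat p_\theta(V,\theta_I)V'\,dy=[S]\ne0$.*

*Proof.* By (H1), $V'>0$ decays exponentially and the essential spectrum of $\mathcal L$ is positive. Since $\mathcal LV'=0$, zero is the simple lowest eigenvalue. This gives (2.1), because $\int\zeta V'>0$. The last identity is the Maxwell relation $\hat p_\theta=\partial_vs|_\theta$. ∎

### 2.2. Viscous-dispersive shock wave

Let $\Gamma(w)$ be the integral curve of the third field through $U_m^+=\Gamma(0)$, parametrized so that the sound speed is $c+w$. Then $r:=\Gamma'(0)=r_v(1,-c,0)$ with $r_v=1/\partial_vc$. Define $b(w)$ as the number for which
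$$
(\mathbb A(\Gamma)-c-w)\,r_1=(\mathbb B_0(\Gamma)-b)\,\Gamma'\tag{2.2}
$$
is solvable, and fix a smooth solution $r_1(w)$. Write $b=b(0)$, and evaluate the coefficients below at $U_m^+$. Then
$$
n:=e_{vv}r_v^2+r_u^2=2c^2r_v^2=c\,e_{vvv}r_v^3,\qquad nb=\nu r_u^2+\frac k\theta(\theta_vr_v)^2>0 .\tag{2.3}
$$

Suppose that the 3-wave is a shock of speed $\sigma=\sigma_+$, so that $c-\sigma\sim\delta_S$. Let $U^d(\sigma')$ be the left state of the 3-shock with right state $U_+$ and speed $\sigma'$. Thus $U^d(\sigma)=U_m^+$.

**Lemma 2.2.** *For $|\sigma'-\sigma|\le c_0\delta_S$, there is a traveling wave $U^S(z;\sigma')$ joining $U^d(\sigma')$ to $U_+$. The function $w^S=(v^S-v^d)/r_v$ decreases from $0$ to $-d$, where $d\sim\delta_S$. With the normalization $w^S(0)=-d/2$,*
$$
w_z^S=\frac{1+O(\delta)}{2b}\,w^S(w^S+d),\qquad U^S_z=(r+O(\delta))w^S_z,\qquad|\partial_z^jU^S|\le C\delta_S^{j-1}|w^S_z|\quad(j\le5).
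$$
*For $\pm z\ge0$ and $j\le2$, one has $|\partial_{\sigma'}\partial_z^j(U^S-U^S(\pm\infty))|\le Ce^{-c_0\delta_S|z|}$.*

*Proof.* Put $\hat v=v-v_+$ and $u=u_+-\sigma'\hat v$. Conservation of momentum and of total energy gives
$$
Kv''+\tfrac12K'v'^2+\sigma'\nu v'+p-p_++\sigma'^2\hat v=0,\qquad k\theta'=-\sigma'\big(e-e_++p_+\hat v-\tfrac12\sigma'^2\hat v^2-\tfrac12Kv'^2\big).
$$
In this proof, $c$ and $r$ are evaluated at $U_+$, which changes them by $O(\delta)$. For $\sigma'=c$, the linearization at $U_+$ has characteristic polynomial
$$z\big[(Kz+c\nu)(kz+c\,c_v)+k\theta\hat p_\theta^2/c_v\big],\qquad c_v=\theta/\theta_s .$$
The bracket has no imaginary root. Hence there is a one-dimensional center manifold that depends on $(\sigma',U_+)$ and is a graph over $v$. It contains both end states, so the reduced equation is $v'=h_0(v)(v-v_+)(v-v^d)$ with $h_0$ smooth.

For $\sigma'=c$, expand to second order in $\hat v$. The second equation gives $s-s_+=-k\theta_vv'/(c\theta)$. The first then gives $2cb\,v'=-\frac12p_{vv}\hat v^2=c\,\hat v^2/r_v$. Thus $h_0=(1+O(\delta))/(2br_v)$. All the assertions follow from this logistic equation after rescaling $w^S$ by $d$ and $z$ by $1/d$. ∎

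### 2.3. Stefan wave and its radiation

For $0<\pm x<c_\pm t$, let $U^{\rm rad}$ be the solution of the Euler system linearized at $U_m^\pm$ with
$$
p^{\rm rad}=\frac{A_\pm}{\sqrt{t-|x|/c_\pm}}+\frac{A'_\pm}{\sqrt{t+|x|/c_\pm}},\quad
u^{\rm rad}=\pm\frac1{c_\pm}\Big(\frac{A_\pm}{\sqrt{t-|x|/c_\pm}}-\frac{A'_\pm}{\sqrt{t+|x|/c_\pm}}\Big),\quad s^{\rm rad}=\frac{A''_\pm}{\sqrt{|x|}} .
$$
On a side without a shock, set $A'=A''=0$. On a side with a shock, determine $A'$, $A''$ and a number $\sigma_1$ as multiples of $A$ by
$$
\sqrt t\,U^{\rm rad}(t,\sigma t)=\sigma_1\,\partial_\sigma U^d(\sigma).\tag{2.4}
$$
Since $\partial_\sigma U^d=2r+O(\delta_S)$ and $c-\sigma\sim\delta_S$, we have
$$|\sigma_1|\sim\delta_S^{-1/2}|A|,\qquad |A'|+|A''|\le C\delta_S^{1/2}|A| .$$
The two remaining conditions are imposed at $x=0$:
$$
[p^{\rm rad}]=0,\qquad[u^{\rm rad}]=\frac m{2\sqrt t}.\tag{2.5}
$$
They determine $A_\pm$ as positive multiples of $m$, with $|A_\pm|\le C\delta$.

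Put $\xi=y/\sqrt t$ and $\varrho=t^{-1/2}e^{-c_0\xi^2}+(|y|+\sqrt t)^{-3/2}$.

**Lemma 2.3.** *There are $X_0(t)=\lambda t^{1/2}+\lambda_1t^{1/4}$, with $\lambda_1=O(\delta)$, and a smooth $U^C(t,y)$ defined for $-\frac34c_-t\le y\le\frac34c_+t$, with the following properties. Here $D_t=\partial_t-\dot X_0\partial_y$.*

1. $\mathcal R^C:=D_tU^C-\mathcal N(U^C)=\mathcal O\big(t^{-9/10}\mathbf 1_{|y|\le2t^{1/20}}+t^{-3/2}\langle\xi\rangle^{-1/2}\big)$.
2. *$U^C-U^I=\mathcal O(\iota)$, and $U^C-U^I-U^N\to0$ uniformly as $t\to\infty$.*
3. *The functions $(U^C-U^I)_y$, $u^C_y$, $\theta_y^C$ and $\langle y\rangle\theta^C_{yy}$ are $\mathcal O(\iota\varrho)$. The $L^1(|y|\le2t^{3/4})$ norms of $u^C_y$ and $P^C_y$ are $O(t^{-1/2})$.*
4. $D_tU^C=\mathcal O(\iota t^{-1/2}e^{-c_0|y|}+\iota t^{-1}e^{-c_0\xi^2}+t^{-5/4})$.
5. *$U^C=U_m^\pm+U^{\rm rad}(t,y)+\mathcal O(t^{-3/4})$ for $\pm y\ge c_0t$.*

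*Proof.* **Step 1 (The entropy wake).** On each half-line, we solve
$$
\Theta_1''+\tfrac12(\xi+\lambda)\big(\mathsf c(\Theta_0)\Theta_1\big)'+\tfrac14\mathsf c(\Theta_0)(\Theta_1+\lambda_1\Theta_0')=0,\qquad\Theta_1(0)=0,\qquad[\Theta_1']=-\tfrac14\ell\lambda_1 .
$$
Up to terms with Gaussian decay, this is Weber's equation. By variation of constants, every solution has an expansion $d_\pm|\xi|^{-1/2}+O(|\xi|^{-3/2})$ that may be differentiated termwise. The coefficients $d_\pm$ are linear in $(\Theta_1'(0\pm),\lambda_1)$ and depend continuously on the data.

When $\delta=0$, the solutions vanishing at $0$ are multiples of the heat evolution of $\operatorname{sgn}(y)|y|^{-1/2}$. Hence $d_\pm$ is then a nonzero multiple of $\Theta_1'(0\pm)$. For small $\delta$, we can therefore prescribe $\mathsf s_\pm'(\Theta_\pm)d_\pm=A''_\pm$.

The function $\Theta=\Theta_0(\xi)+t^{-1/4}\Theta_1(\xi)$ then satisfies
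$$
\mathsf c(\Theta)D_t\Theta-\Theta_{yy}=\mathcal O(t^{-3/2}\langle\xi\rangle^{-1/2}),\qquad[\Theta_y]=-\ell\dot X_0,\tag{2.6}
$$
and $D_t\Theta=\mathcal O(\delta t^{-1}e^{-c_0\xi^2}+\delta t^{-5/4}\langle\xi\rangle^{-3/2})$.

**Step 2 (Outer solution).** For $\pm y>0$, define $U^o$ by its pressure, entropy and velocity:
$$
p^o=p_m+p^{\rm rad}(t,y),\qquad s^o=\mathsf s_\pm(\Theta)+b_\pm(t)e^{-\xi^2},
$$
$$
u^o=u_m+u^{\rm rad}(t,y)+\int_{\pm\infty}^yD_t\mathsf v_\pm(\Theta)\,dy'+\mathsf u(t)\mathbf 1_{y>0}.
$$
The functions $b_\pm=\mathcal O(\delta t^{-1/2})$ are chosen in Step 3. By (1.3),
$$\int D_t\mathsf v_\pm(\Theta)\,dy=\frac m{2\sqrt t}+\dot X_0[V]+\mathcal O(\delta t^{-3/4}).$$
By (2.5), we can thus choose $\mathsf u=\mathcal O(\delta t^{-3/4})$ so that $[u^o]=-\dot X_0[V]$.

The residual of $U^o$ is $\mathcal O(t^{-3/2}\langle\xi\rangle^{-1/2})$, for the following reasons.

* In the mass equation, regard $v$ as a function of $(p,s)$. What remains is $(v_p(U^o)-v_p(U_m^\pm))p^{\rm rad}_t$, the product of $O(t^{-1/2})$ with $D_t\Theta$, the derivative of $b_\pm e^{-\xi^2}$, and $\dot X_0p^{\rm rad}_y$.
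* In the momentum equation, $u^{\rm rad}_t+p^{\rm rad}_y=0$. Every other term has the stated size.
* In the entropy equation, we use (2.6). The terms $p^{\rm rad}$ and $b_\pm$ cause relative changes of order $t^{-1/2}$.

**Step 3 (Inner solution).** Let $j_\pm=\Theta_y(t,0\pm)$ and $p_1=p^{\rm rad}(t,0)$. Define $U^i$ by $(v,u,\theta)=(V+v_1,u_m+u_1,\theta_I+\theta_1)$, where
$$
\begin{aligned}
u_1&=u^o(t,0-)-u_m-\dot X_0\big(V-V(-\infty)\big),\\
k(V)\theta_1'&=j_--\dot X_0\theta_I\big(S-S(-\infty)\big),\\
\mathcal Lv_1&=\hat p_\theta\theta_1-\nu(V)u_1'-p_1 .
\end{aligned}
$$
By Lemma 2.1, the additive constant in $\theta_1$ can be chosen so that the last right-hand side is orthogonal to $V'$. We then solve for $v_1$ with $\int\zeta v_1=0$.

All three correctors equal $\mathcal O(\delta t^{-1/2})$ multiples of affine functions as $y\to\pm\infty$, up to $\mathcal O(\delta t^{-1/2}e^{-c_0|y|})$. They cancel the terms of order $t^{-1/2}$ in the three equations. Hence the residual of $U^i$ is $\mathcal O(t^{-1}\langle y\rangle^2)$ for $|y|\le2t^{1/20}$.

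The asymptotic pressures and velocities agree with those of $U^o$ at $0\pm$. By (2.6), the asymptotic heat fluxes agree as well. Choose $b_\pm$ so that the constant terms of the temperature also agree. Taylor's formula then gives $U^i-U^o=\mathcal O(t^{-9/10})$ for $t^{1/20}\le|y|\le2t^{1/20}$.

Finally, set $U^C=\zeta(y/t^{1/20})U^i+(1-\zeta(y/t^{1/20}))U^o$. This proves (1). Properties (2)–(5) follow directly from the formulas for $U^i$ and $U^o$; for $P^C_y$, use the momentum equation and (1). ∎

### 2.4. Approximate rarefaction wave

Suppose that $U_+=\Gamma(w_+)$ with $w_+\ge0$. Define $\hat A$ by $U^{\rm rad}=\hat A(ct-x)^{-1/2}r$ for $x>0$, and put $z=x-ct$.

Choose a smooth datum $w(t_0,\cdot)$ of size $O(\delta)$ in $C^3$. We require that it equal $\hat A|z|^{-1/2}$ for $z\le-1$, that it equal $w_+$ for $z\ge1$, and that it change monotonicity at most once. Given a function $h(t,x)$ on $[t_0,T]\times\mathbb R$ with
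$$
\|h\|_\infty\le C\varepsilon,\qquad\int_{t_0}^T\|h(t)\|_\infty^4\,dt\le1,\tag{2.7}
$$
let $w$ solve
$$
w_t+(c+w)w_x=b(w)w_{xx}+f,\qquad f:=h\,(w_x)_- ,\tag{2.8}
$$
where $(w_x)_-=\max\{-w_x,0\}$. Put $M=\int_{-\infty}^x|w_x|\,dx'$.

**Lemma 2.4.** *The following hold.*

1. *$|w|+|w_x|+M\le C\delta$ and $w_x\le1/t$. Moreover, $M_t+cM_x\le C\varepsilon M_x+b(w)M_{xx}$ in the sense of distributions.*
2. $\displaystyle\iint(|w_x|^3+w_{xx}^2+f^2)\,dx\,dt\le\iota$.
3. *For $x\le\frac45ct$, one has $M\le Ct^{-1/2}$ and $|w-\hat A(ct-x)^{-1/2}|\le Ct^{-3/4}$.*
4. *If $T=\infty$ and $\|h(t)\|_\infty\to0$, then $w-\min\{\max\{x/t-c,0\},w_+\}\to0$ uniformly.*

*Proof.* In the variable $z$, equation (2.8) reads
$$w_t+\mathsf Vw_z=b(w)w_{zz},\qquad \mathsf V=w+h\mathbf 1_{w_z<0}.$$
Thus $q=w_z$ solves $q_t+(\mathsf Vq)_z=(bq_z)_z$.

(1) The maximum principle bounds $w$. Kato's inequality gives $|q|_t+(\mathsf V|q|)_z\le(b|q|_z)_z$, which yields the assertions on $M$. Aronson's upper Gaussian bound [Ar] on unit time intervals gives $|q|\le C\delta$. Where $q>0$, we have $q_t+wq_z+q^2=(bq_z)_z$, and therefore $q\le1/t$.

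(2) The number of changes of monotonicity does not increase in time [Ma]. Hence
$$
N(t):=\|q_-\|_{L^1}=\sup_z\operatorname{dist}(w,[0,w_+]).
$$
Let $I=\int\operatorname{dist}(w,[0,w_+])^3dz$. Then $I(t_0)\le C\delta^3$. Since $q\le1/t$, we have $I\ge tN^4/4$. In the derivative of $I$, the transport term vanishes and the diffusion term is nonpositive. Therefore
$$
I'\le3\|h\|_\infty N^3\le C\|h\|_\infty(I/t)^{3/4}.
$$
By (2.7) and Hölder's inequality, $N\le Ct^{-1/4}\log t$.

Multiplying (2.8) by $-w_{xx}$ gives
$$
\tfrac12\tfrac d{dt}\|q\|^2+\int bq_z^2\le\tfrac12\int q_-^3+\|f\|\|q_z\| .
$$
From $\|q_-\|_\infty\le CN^{1/3}\|q_z\|^{2/3}$, we get
$$\int q_-^3\le CN^{5/3}\|q_z\|^{4/3},\qquad \|f\|\le C\|h\|_\infty N^{2/3}\|q_z\|^{1/3}.$$
By Young's inequality, $\int\|q_z\|^2dt\le C\delta^2+C\int(N^5+\|h\|_\infty^3N^2)\,dt\le\iota$. The same inequalities, together with $\int q_+^3\le C\delta t^{-2}$, give the other two bounds.

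(3) On $z\le-ct/10$, the function $|\hat A|(-z-ct/16)^{-1/2}+C\delta e^{\beta(z+ct/10)}$ is a supersolution for small $\beta>0$, because $|\mathsf V|\le C\varepsilon$. Hence $|w|\le C\delta t^{-1/2}$ for $z\le-ct/8$. By the monotonicity property, the same bound holds for $M$.

Let $\Xi(t)=\int_{t_0}^t(\|h\|_\infty+t'^{-1/2})\,dt'$, so that $\Xi\le Ct^{3/4}$. On $z\le-ct/8$, we now have $|\mathsf V|+C/t\le\dot\Xi$. Therefore
$$
\hat A\big(-z\mp\operatorname{sgn}(\hat A)\,\Xi\big)^{-1/2}\pm C\delta e^{\beta(z+ct/8)}
$$
are upper and lower barriers. This proves (3).

(4) Given $\epsilon'>0$, we have $-\epsilon'\le\mathsf V\le w_++\epsilon'$ for large $t$. Use the barrier $\epsilon'+C'e^{\beta(z+2\epsilon't)}$ with $\beta$ small, and its mirror image. For large $t$, they give $|w|\le2\epsilon'$ for $z\le-3\epsilon't$, and $|w-w_+|\le2\epsilon'$ for $z\ge(w_++3\epsilon')t$. Together with $w_z\le1/t$, this proves (4). ∎

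### 2.5. The superposition wave

We define a wave $U^{(3)}$ in two cases.

**Case R (rarefaction or no wave).** Let $L=1/\varepsilon$. A tilde denotes convolution with a standard even mollifier supported in $[-L,L]$. Set
$$
U^{(3)}=\Gamma(\tilde w)+r_1(\tilde w)\tilde w_x,\qquad\bar g=\frac1{2L}\int_{-L}^L|w_x(t,x+x')|\,dx' .
$$

**Case S (shock).** Let $T_1=\delta_S^{-N_0}$ with a large fixed $N_0$, and let $\varkappa(t)=1-\zeta(t/T_1)$. Given a shift $Z(t)$ with $Z(t_0)=0$, put
$$\sigma(t)=\sigma+\varkappa\sigma_1t^{-1/2},\qquad X_+=\sigma t_0+\int_{t_0}^t\sigma(t')\,dt'+Z,$$
and
$$
U^{(3)}=U^S(x-X_+;\sigma(t))+\varkappa\,\mathbf 1_{x<\sigma t}\Big(1-\zeta\big(\tfrac{x-\sigma t}{t^{7/8}}\big)\Big)\big(U^{\rm rad}(t,x)-U^{\rm rad}(t,\sigma t)\big).
$$
In this case, let $w=\tilde w=w^S(x-X_+;\sigma(t))$, $\bar g=|w_x|$ and $M=-w$.

Let $\chi_\pm=\mathbf 1_{\pm x>0}\big(1-\zeta(4x/(c_\pm t))\big)$. Given a shift $Y(t)$, put $X=X_0+Y$, and **from now on let $y=x-X(t)$**. Define
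$$
\bar U=\chi_-U^{(1)}+(1-\chi_--\chi_+)U^C(t,y)+\chi_+U^{(3)} .\tag{2.9}
$$
We call $ct/4\le x\le ct/2$ the *gluing zone*. Let $g$ be the sum of $\chi_+\bar g$ and its left counterpart. Set
$$
\zeta_\sharp=\zeta(y/t^{3/4}),\qquad\Omega=t^{-1/2}e^{-c_0|y|}+t^{-1}e^{-c_0\xi^2}+\varrho^2+t^{-9/8}.
$$

**Lemma 2.5.** *Assume (1.4), (2.7), and*
$$
|\dot Y|+|\dot Z|\le C\varepsilon,\qquad|Y(t_0)|+\int_{t_0}^T(\dot Y^2+\dot Z^4)\,dt\le1 .\tag{2.10}
$$
*Then $\bar U-U^I(y)$ is $O(\iota)$ in $W^{4,\infty}$, and $\|g\|_{L^1\cap L^\infty}\le C\delta$. Moreover,*
$$
|\partial\bar U|\le C(e^{-c_0|y|}+g+t^{-5/4})+\iota\varrho,\qquad\bar u_x^2+\bar\theta_x^2\le\iota(\Omega+g),\tag{2.11}
$$
$$
\bar U_t=-\dot Y\zeta_\sharp\bar U_x-c\chi_+\tilde w_x\,r+O(\varepsilon g+\iota\Omega),\qquad\bar v_{xt}=-\dot Y(\zeta_\sharp\bar v_x)_x+O(\varepsilon g+\iota\Omega).\tag{2.12}
$$
*The residual has the form*
$$
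\mathcal R:=\mathcal R(\bar U)=-\dot Y\zeta_\sharp\bar U_x+\mathcal R^{\rm mod}+R,\qquad R=R'+\chi_+(R''+F_x).\tag{2.13}
$$
*Here $\mathcal R^{\rm mod}=\chi_+\Gamma'(\tilde w)\tilde f$ in Case R, and $\mathcal R^{\rm mod}=-\chi_+\dot ZU_z^S$ in Case S. The remainders satisfy $|R'|+|R'_x|\le F_1+F_2$ and $|R''|\le\bar g^{1/2}F_3$, with*
$$
\|F_1\|_{L^1_tL^2_x}+\|F_2\|_{L^{4/3}_tL^1_x}+\|F_3\|_{L^2_{t,x}}+\|(R',R'',F,F_x)\|_{L^2_tH^1_x}\le\iota .
$$

*Proof.* By (2.10), $|X|\le C\sqrt t$ and $|Z|\le Ct^{3/4}$.

*Central part.* Its residual is $-\dot YU^C_y+\mathcal R^C$. The first term in Lemma 2.3(1) has $L^1$ norm $O(t^{-17/20})$ and is put into $F_2$. The second has $L^2$ norm $O(t^{-5/4}\log t)$ and is put into $F_1$. The term $\dot Y(1-\zeta_\sharp)U^C_y$ has $H^1$ norm $O(|\dot Y|t^{-3/4})$ and is also put into $F_1$.

*Case R.* We have $|\tilde w_x|\le C\bar g$ and $|\partial_x^j\tilde w|\le C\varepsilon\bar g$ for $j\ge2$. Mollifying (2.8) and writing $bw_{xx}=(bw_x)_x-b'w_x^2$ shows that $\tilde w_t+c\tilde w_x$ and $\tilde w_{xt}$ are $O(\varepsilon\bar g)$. Let $\bar g_2$ be the local average of $|w_{xx}|$. Then also
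$$
\tilde w_t+(c+\tilde w)\tilde w_x=b(\tilde w)\tilde w_{xx}+\tilde f+C(\varepsilon)\,O(\bar g^2+\bar g\bar g_2),
$$
and the derivatives of the remainder obey the same bound.

Substitute this into $\mathcal R(U^{(3)})$. The coefficient of $\tilde w_x$ vanishes because $\Gamma'$ is an eigenvector, and that of $\tilde w_{xx}$ vanishes by (2.2). Apart from $\Gamma'\tilde f$, the remaining linear terms are multiples of $\tilde f_x$ or of $\partial_x^j\tilde w$ with $j\ge3$. Up to $C(\varepsilon)O(\bar g^2)$, they equal $F_x$ with $|F|\le C(\varepsilon)(\bar g_2+|\tilde f|)$. All other terms are $C(\varepsilon)O(\bar g^2+\bar g\bar g_2)$ and form $R''$. Lemma 2.4(2) gives the required bounds.

*Case S.* For $t\le T_1$, the residual is exactly $-\dot ZU_z^S$. For $t\ge T_1$, we choose $N_0$ so that the negative powers of $\delta_S$ that occur are at most $t^{1/100}$. By (2.4),
$$U^d(\sigma(t))=U_m^++\varkappa U^{\rm rad}(t,\sigma t)+O(t^{-99/100}),$$
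and the remainder has time derivative $O(t^{-199/100})$. The profile is exponentially close to its limits for $|x-\sigma t|\ge t^{7/8}$. The remaining residual is therefore:

* $\dot\varkappa U^{\rm rad}+O(t^{-199/100})$ for $ct/4\le x\le\sigma t-2t^{7/8}$;
* $O(t^{-149/100})$ for $|x-\sigma t|\le2t^{7/8}$;
* exponentially small further to the right.

The same bounds hold for its derivative. The term $\dot\varkappa U^{\rm rad}$ has norm at most $C\delta|\log\delta_S|^{1/2}$ in $L^1_tH^1_x$. The others have $H^1$ norm $O(t^{-21/20})$. So all of them belong to $F_1$.

*Gluing zone.* Let $\mathsf d$ be the $C^4$ norm of $U^{(3)}-U^C$ on this zone. The gluing adds a residual $O\big(\mathsf d\,(t^{-1}+|\partial U^{(3)}|+|\partial U^C|)\big)$. By Lemmas 2.2, 2.3(5) and 2.4(3), we have $\mathsf d\le Ct^{-3/4}$. The exception is Case S with $t\le2T_1$, where $\mathsf d\le C(t^{-3/4}+\delta t^{-1/2})$.

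On this zone, $M\le Ct^{-1/2}$ and $|\partial U^C|\le Ct^{-3/2}$. In Case S, $|\partial U^{(3)}|\le Ct^{-3/2}$. In Case R, $\partial U^{(3)}$ is $O(t^{-3/4})$ pointwise and $O(t^{-1/2})$ in $L^1$. Hence the added residual has $L^1_tH^1_x$ norm at most $\iota+C\delta\log T_1$, which is $\iota$ by (1.4).

The pointwise bounds (2.11) and (2.12) follow from the same estimates and Lemma 2.3(3),(4). ∎

## 3. A priori estimate and the proof of Theorem 1.1

### 3.1. Construction of the shifts and weight function

For a function $F$ of $U$ and its derivatives, write $\Delta F=F(U)-F(\bar U)$. Set
$$
(\phi,\psi,\varsigma)=U-\bar U,\qquad\vartheta=\Delta\theta,\qquad\Phi=(\phi,\phi_x,\psi,\vartheta),\qquad\Pi=(1-\partial_x^2)^{-1}\Delta P .
$$
With the constant coefficients of (2.3), define
$$
\varphi=\frac1{nb}\Big(\nu r_u\psi+\frac k\theta\theta_vr_v\vartheta\Big),\qquad\Phi^\perp=\Phi-\varphi\,(r_v,0,r_u,\theta_vr_v).
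$$
We couple $\bar U$ to the solution by the conditions
$$
\int\zeta(y)\phi\,dx=0,\qquad h=\varphi\ \ \text{(Case R)},\qquad\dot Z=\frac2d\int\chi_+|w_x|\varphi\,dx\ \ \text{(Case S)}.\tag{3.1}
$$
The weight is $a=1+\Lambda\chi_+M$, plus its left counterpart. The large constant $\Lambda$ is fixed in Section 4.2, independently of $\varepsilon$. Note that $a=1+O(\delta)$.

### 3.2. Local existence

The principal part of the system for $(v_x,u,\theta)$ is $\mathbb B\,\partial_x^2$, where
$$
\mathbb B=\begin{pmatrix}0&1&0\\-K&\nu&0\\0&0&k\theta_s/\theta\end{pmatrix}.\tag{3.2}
$$
The eigenvalues of $\mathbb B$ have positive real parts, whatever the sign of $\hat p_v$. Standard parabolic theory therefore gives a unique local solution with
$$U-U^\sharp\in C_t\mathcal H\cap L^2_t(H^3\times H^2\times H^2),$$
and this solution continues as long as $\|\Phi\|_{H^1}$ remains small. See [Ko] for the multidimensional theory.

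Since $\int\zeta V'>0$, the first condition in (3.1) determines a $C^1$ function $X$ by the implicit function theorem. The other two conditions give ordinary differential equations for the shifts $Z$ and uniformly parabolic equations for the functions $w$, with Lipschitz coupling. These are solved by contraction.

As $\varepsilon_0\to0$, the $\mathcal H$ norm of $\bar U(t_0)-U^\sharp$ becomes exponentially small in $t_0^{1/20}$. Hence
$$\|\Phi(t_0)\|_{H^1}+|Y(t_0)|\le\iota .$$

### 3.3. A priori estimate

Let $G=\int g|\Phi|^2dx$ and
$$
\mathcal D=\|\psi_x\|^2+\|\vartheta_x\|^2+G+\dot Y^2+\|\Pi_x\|_{H^1}^2+t^{-1/2}|(\psi,\vartheta,\Pi)(t,X(t))|^2+t^{-9/8}\|\Phi\|^2 .
$$

**Proposition 3.1.** *If $\varepsilon$ is small and*
$$
\sup_{[t_0,T]}\|\Phi\|_{H^1}^2+\int_{t_0}^T\mathcal D\,dt\le\varepsilon^2,\tag{3.3}
$$
*then the left-hand side of (3.3) is at most $C\varepsilon^3+\iota$. Here $C$ and $\iota$ do not depend on $T$.*

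### 3.4. Proof of Theorem 1.1

Choose the parameters so that $C\varepsilon^3+\iota\le\varepsilon^2/2$. By continuation, the solution is global and (3.3) holds with $T=\infty$.

By Lemma 4.1 below, $\|\Phi\|_\infty^4$ is integrable in time. Moreover, $\Phi$ is bounded in $H^1$, and the equations bound $\Phi_t$ in $L^2(t,t+1;H^{-1})$ uniformly in $t$. Hence $t\mapsto\Phi(t)$ is uniformly continuous with values in $L^\infty$, and so $\|\Phi\|_\infty\to0$. Lemmas 2.2, 2.3(2) and 2.4(4) now give (1.5).

Lemma A.1 gives $Y=O(t^{1/4})$. By (3.1), $d\dot Z^2\le CG$, and therefore $Z=o(\sqrt t)$. Thus $X_+=\sigma t+2\sigma_1\sqrt t+o(\sqrt t)$, where $\sigma_1$ is a nonzero multiple of $m$. This proves (1.6). The translation of time by $t_0$ does not affect these conclusions. ∎

## 4. Estimate on the $L^2$ perturbation

Assume (3.3) from now on. We call a function of time *negligible* if its $L^1(t_0,T)$ norm is at most $C\varepsilon^3+\iota$. We write $\approx$ for equality up to negligible terms. In particular, the following are negligible:
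$$
\varepsilon\mathcal D,\qquad\iota\mathcal D,\qquad t^{-9/8}\|\Phi\|^2,\qquad t^{-1/2}\mathcal D^{3/4},\qquad t^{-1}\mathcal D^{1/2}.
$$

### 4.1. Elliptic estimates and error terms

**Lemma 4.1.** *Conditions (2.7) and (2.10) hold, and*
$$
|\Phi|^2\le C(\sqrt t+|y|)\mathcal D,\qquad\|\Phi\|_\infty^4\le C\varepsilon^2\mathcal D,\qquad\int\Omega|\Phi|^2dx+\int_{|y|\ge\sqrt t}|\Phi_x|^2dx\le C\mathcal D,\tag{4.1}
$$
$$
|\dot Y|\le C\big(\|\psi_x\|+t^{-1/2}\|\Phi\|_\infty+t^{-9/10}\big).\tag{4.2}
$$

*Proof.* The closeness of $\bar U$ to $U^I$ uses only $|w|\le C\delta$ and $|X|\le C\sqrt t$. It therefore holds before (2.7) and (2.10) are verified. It gives
$$
\Delta P=-\mathcal L\phi+\hat p_\theta(V,\theta_I)\vartheta+O(\varepsilon)(|\Phi|+|\phi_{xx}|).\tag{4.3}
$$
Let $\omega=\operatorname{sech}\beta(y-y_0)$ with a small fixed $\beta$, and apply (2.1) to $\omega\phi$. The commutator with $\mathcal L$ carries a factor $\beta$. By (3.1), so does $\int\zeta\omega\phi$. Since $\Delta P=\Pi-\Pi_{xx}$, we obtain, uniformly in $y_0$,
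$$
\|\omega\phi\|_{H^2}\le C\big(\|\omega\Pi\|+\|\omega\vartheta\|+\|\Pi_{xx}\|\big).\tag{4.4}
$$

By the definition of $\mathcal D$, the functions $\psi$, $\vartheta$ and $\Pi$ satisfy the first two bounds in (4.1). By (4.4), so do $\phi$ and $\phi_x$; here we use $\|\Pi_{xx}\|\le C\varepsilon$. The first bound gives the estimate with $\Omega$.

Differentiating the orthogonality condition in (3.1) yields
$$
\dot Y\int\zeta v_x\,dx=-\int\zeta\,(\psi_x+\dot X_0\phi_x-\mathcal R^C_1)\,dx,
$$
which proves (4.2). Conditions (2.7) and (2.10) follow, so Lemma 2.5 applies.

It remains to estimate $\Phi_x$. We have
$$
\Delta P=\Delta\hat p+K(v)\phi_{xx}+O(\phi_x^2+|\partial\bar U||\Phi|),\qquad(\Delta\hat p)_x=\hat p_v\phi_x+\hat p_\theta\vartheta_x+O(|\partial\bar U||\Phi|).
$$
Also, $-\hat p_v\ge c_0-C\bar v_x^2$. Multiply $(\Delta P)_x=\Pi_x-\Pi_{xxx}$ by $-\omega^2\phi_x$, now with $\omega=\min\{1,e^{\beta(|y|-\sqrt t)}\}$, and integrate by parts. This gives
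$$
\int\omega^2(\phi_x^2+\phi_{xx}^2)\,dx\le C\Big(\|\Pi_x\|_{H^1}^2+\|\vartheta_x\|^2+\int\omega^2|\partial\bar U|^2|\Phi|^2dx\Big).
$$
By (2.11), $\omega^2|\partial\bar U|^2\le C(\Omega+g)$, and the proof is complete. ∎

We call $\Psi$ *admissible* if $|\Psi|\le C|\Phi|$ and $\int_{|y|\ge\sqrt t}|\Psi_x|^2dx\le C\mathcal D$.

**Lemma 4.2.** *The following hold.*

1. *In Case R, if $\mathcal Q$ is a quadratic form, then*
$$\int\chi_+(\tilde w_x-w_x)\mathcal Q(\Phi)\approx0,\qquad \int\chi_+(\bar g-|w_x|)\mathcal Q(\Phi)\approx0 .$$
2. *If $\Psi$ is admissible, then*
$$\int\Psi\cdot R\approx\int\Psi\cdot R_x\approx\int\Psi\cdot\mathcal R^{\rm mod}_x\approx\int\chi_+\Psi\,(\tilde f-f)\approx0 .$$
3. $\|\mathcal R\|_{H^1}^2\le C\dot Y^2+(\text{negligible})$.

*Proof.* Move the convolution onto $\chi_+\mathcal Q(\Phi)$. Both expressions in (1) are then bounded by
$$
C(\varepsilon)\int\bar g\,|(\chi_+\mathcal Q(\Phi))_x|\,dx\le C(\varepsilon)\big(\delta^{1/2}\mathcal D+t^{-3/2}\|\Phi\|^2\big)\le\iota\mathcal D .
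$$

Next, $\|\mathcal R^{\rm mod}\|_{L^2_tH^1_x}\le\iota$, by Lemma 2.4(2) in Case R and by $d\dot Z^2\le CG$ in Case S. Together with Lemma 2.5, this proves (3).

For (2), the terms containing $F_1$, $F_2$ and $F_3$ are bounded by $\|F_1\|\|\Phi\|$, $\|F_2\|_{L^1}\|\Phi\|_\infty$ and $\|F_3\|G^{1/2}$, respectively. Each of these is negligible. In all other terms, we move a derivative, or the convolution, onto $\Psi$ or $\chi_+\Psi$. They are then bounded by $C(\varepsilon)\mathcal D^{1/2}$ times a function whose $L^2_t$ norm is $\iota$. ∎

### 4.2. Weighted relative energy estimate

Let $\mathsf z=(v,q,s)$ with $q=v_x$, and let $\mathsf e(\mathsf z)=e(v,s)+\frac12K(v)q^2$. Then $P=-\mathsf e_v+(\mathsf e_q)_x$. For any function $F$, write $F(\mathsf z|\bar{\mathsf z})=\Delta F-DF(\bar{\mathsf z})(\mathsf z-\bar{\mathsf z})$. Set
$$\eta=\mathsf e(\mathsf z|\bar{\mathsf z})+\tfrac12\psi^2 .$$

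The density $\eta$ is not pointwise positive in the interface. However, completing the square in $\varsigma$ shows that
$$
\int a\eta\,dx=\tfrac12\langle\mathcal L\phi,\phi\rangle+\tfrac12\int\Big(\psi^2+\frac{\vartheta^2}{e_{ss}}\Big)dx+O(\varepsilon)\|\Phi\|^2 .
$$
By (2.1) and (3.1), this is comparable to $\|\Phi\|^2$. On the support of $\chi_\pm$, $\eta$ is pointwise comparable to $|\Phi|^2$.

Write the entropy equation as $s_t=(k\theta_x/\theta)_x+Q$, where $Q=k\theta_x^2/\theta^2+\nu u_x^2/\theta$. The chain rule gives
$$\partial_t\mathsf e(\mathsf z|\bar{\mathsf z})=\Delta D\mathsf e\cdot(\mathsf z-\bar{\mathsf z})_t+D\mathsf e(\mathsf z|\bar{\mathsf z})\cdot\bar{\mathsf z}_t .$$
Using the equations, we obtain
$$
\eta_t+\mathcal F_x=-\psi_x\Delta(\nu u_x)-\vartheta_x\Delta\Big(\frac{k\theta_x}\theta\Big)+\vartheta\Delta Q+D\mathsf e(\mathsf z|\bar{\mathsf z})\cdot\bar{\mathsf z}_t-\langle\mathcal R\rangle,\tag{4.5}
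$$
where
$$
\begin{aligned}
\mathcal F&=\psi\Delta P-\psi_x\Delta\mathsf e_q-\psi\Delta(\nu u_x)-\vartheta\Delta(k\theta_x/\theta),\\
\langle\mathcal R\rangle&=\Delta\mathsf e_v\,\mathcal R_1+\Delta\mathsf e_q\,\partial_x\mathcal R_1+\psi\mathcal R_2+\vartheta\mathcal R_3 .
\end{aligned}
$$

**Lemma 4.3.** *We have*
$$\sup_{[t_0,T]}\|\Phi\|^2+\int_{t_0}^T\big(\|\psi_x\|^2+\|\vartheta_x\|^2+G+\dot Y^2\big)\,dt\le C\varepsilon^3+\iota .$$

*Proof.* Multiply (4.5) by $a$ and integrate in $x$. The contribution of $R$ is negligible by Lemma 4.2. So are those of the remainders in (2.12). Put
$$
G_0=\int\chi_+|w_x|\varphi^2dx,\qquad G_\perp=\int\chi_+|w_x||\Phi^\perp|^2dx .
$$
By Lemma 4.2(1), $G_0+G_\perp$ and its left counterpart control $G$ up to negligible terms.

**Step 1 (Dissipation).** By (2.11) and (4.1), $\|(\bar u_x,\bar\theta_x)\Phi\|^2\le\iota\mathcal D$. Hence the first three terms on the right of (4.5) contribute $\approx-D_0$, where
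$$
D_0=\int\Big(\nu\psi_x^2+\frac k\theta\vartheta_x^2\Big)dx .
$$
On the support of $\chi_+$, we may freeze the coefficients of $D_0$ at $U_m^+$.

**Step 2 (The interface shift).** The factor $\dot Y$ appears both in $\bar{\mathsf z}_t$ and in $\mathcal R$. The two contributions combine through the identity
$$\Delta D\mathsf e-D\mathsf e(\mathsf z|\bar{\mathsf z})=D^2\mathsf e(\bar{\mathsf z})(\mathsf z-\bar{\mathsf z}).$$
We also have $D^2\mathsf e(\bar{\mathsf z})\bar{\mathsf z}_x=(D\mathsf e(\bar{\mathsf z}))_x$, and $a=1$ on the support of $\zeta_\sharp$. After an integration by parts, their sum is
$$
\approx\dot Y\int\zeta_\sharp\big(-\bar P_x\phi+\bar u_x\psi+\bar\theta_x\varsigma\big)\,dx .
$$
By Lemma 2.3(3), the first two terms are $O(t^{-1/2}|\dot Y|\|\Phi\|_\infty)$, which is negligible. For the third, Lemma A.1 gives
$$
\Big|\int_{t_0}^t\dot Y\int\zeta_\sharp\bar\theta_x\varsigma\,dx\,dt'\Big|\le\iota .\tag{4.6}
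$$

**Step 3 (The weight).** The derivatives of $\chi_+$ contribute terms with coefficient $O(M/t)=O(t^{-3/2})$, which are negligible. On the support of $\chi_+$,
$$\mathcal F=\psi\Delta p+O\big(|\Phi||\Phi_x|+|\partial\bar U||\Phi|^2+|\Phi|^3\big).$$
The remainder contributes negligibly, since $|w_x|\le C\delta$.

In Case S, $|M_t+cM_x|\le C\varepsilon M_x+t^{-5/4}$. In Case R, we test the inequality of Lemma 2.4(1) against $\chi_+\eta\ge0$. The term $\int bM_{xx}\chi_+\eta=-\int|w_x|(b\chi_+\eta)_x$ is negligible. In both cases, up to negligible terms,
$$
\int(a_t\eta+a_x\mathcal F)\,dx\le-\Lambda\int\chi_+|w_x|(c\eta-\psi\Delta p)\,dx .
$$
Up to $O(\varepsilon)|\Phi|^2$, with $c_p>0$ the heat capacity at constant pressure,
$$
c\eta-\psi\Delta p=\frac c2\Big[\Big(\frac{\Delta p}c-\psi\Big)^2+\frac\theta{c_p}\varsigma^2+K\phi_x^2\Big].
$$
This form vanishes exactly when $\Phi^\perp=0$. So the weight contributes at most $-c_0\Lambda G_\perp$.

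**Step 4 (The 3-wave).** By (2.3), (2.12) and Lemma 4.2(1), the remaining part of $D\mathsf e(\mathsf z|\bar{\mathsf z})\cdot\bar{\mathsf z}_t$ contributes
$$
\approx-\frac n2\int\chi_+w_x\varphi^2dx+O\big((G_0G_\perp)^{1/2}+G_\perp\big).\tag{4.7}
$$
To evaluate $\langle\mathcal R^{\rm mod}\rangle$, we use
$$r_v\Delta\mathsf e_v+r_u\psi=n\varphi+O(|\Phi^\perp|+\varepsilon|\Phi|).$$

In Case R, Lemma 4.2(2) lets us replace $\tilde f$ by $f=\varphi(w_x)_-$. Thus $-\langle\mathcal R^{\rm mod}\rangle$ contributes $-n\int\chi_+(w_x)_-\varphi^2$, up to the error in (4.7). Its sum with the main term of (4.7) is exactly $-\frac n2G_0$.

In Case S, the main term of (4.7) is $\frac n2G_0$. By (3.1), $-\langle\mathcal R^{\rm mod}\rangle$ contributes $-\frac12nd\dot Z^2$, up to the same error. We use the Poincaré inequality of [KV, Lemma 2.9]:
$$
\int_0^1\Big|F-\int_0^1F\Big|^2d\mathsf y\le\frac12\int_0^1\mathsf y(1-\mathsf y)F'^2\,d\mathsf y .
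$$
Take $\mathsf y=-w/d$, and let $F$ be $\varphi$, extended by a constant for $x\le ct/4$. By Lemma 2.2, $\mathsf y_x=(1+O(\delta))\,d\,\mathsf y(1-\mathsf y)/(2b)$. Also $\int\chi_+d\mathsf y\ge\frac12$. By (2.3) and the Cauchy–Schwarz inequality, the part of $D_0$ over $x\ge ct/4$ is at least
$$
nb\int_{x\ge ct/4}\varphi_x^2\,dx\ge(1-C\delta)\Big(nG_0-\frac12nd\dot Z^2\Big).
$$
Using three quarters of this part of $D_0$, we are left with at most $-\frac n6G_0$.

**Step 5 (Conclusion).** Fix $\Lambda$ so large that $c_0\Lambda G_\perp$ and $\frac n{12}G_0$ absorb the error in (4.7). Treat the 1-wave in the same way, and integrate in time. This bounds every term in the lemma except $\dot Y^2$, which is then bounded by (4.1) and (4.2). ∎

## 5. Estimate on the $H^1$ perturbation

By Lemmas 4.2 and 4.3, the quantities $\|\psi_x\|^2$, $\|\vartheta_x\|^2$, $G$, $\dot Y^2$ and $\|\mathcal R\|_{H^1}^2$ are now negligible. We estimate the remaining parts of $\mathcal D$ and then the $H^1$ norm.

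### 5.1. Dissipation of the total pressure

**Lemma 5.1.** *The quantity $\|\Pi_x\|_{H^1}^2$ is negligible.*

*Proof.* The momentum equation gives
$$
\frac d{dt}\int\psi\Pi_x\,dx+\|\Pi_x\|_{H^1}^2=-\int\big(\Delta(\nu u_x)\Pi_{xx}+\mathcal R_2\Pi_x+\psi_x\Pi_t\big)\,dx .
$$
Since $\Delta P=-\Delta\mathsf e_v+(\Delta\mathsf e_q)_x$, we have
$$\Big|\int\psi\Pi_x\Big|\le C\|\Phi\|^2,\qquad\|\Pi_t\|\le C\|\partial_t\Delta D\mathsf e\|_{H^{-1}} .$$
Now
$$
\partial_t\Delta D\mathsf e=D^2\mathsf e(\mathsf z)(\mathsf z-\bar{\mathsf z})_t+(\Delta D^2\mathsf e)\,\bar{\mathsf z}_t .
$$
The matrix $D^2\mathsf e(\mathsf z)$ is bounded and its derivative is bounded in $L^2+L^\infty$. It therefore acts boundedly on $H^{-1}$. Using the equations and the embedding $L^1\subset H^{-1}$, we get
$$
\|\Pi_t\|\le C\big(\|\psi_x\|+\|\vartheta_x\|+\|(\bar u_x,\bar\theta_x)\Phi\|+\|\mathcal R\|+\|\bar{\mathsf z}_t\Phi\|\big).
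$$
The square of each term is negligible, by (2.11), (2.12) and Lemma 4.3. Young's inequality completes the proof. ∎

### 5.2. Traces at the interface

**Lemma 5.2.** *The quantity $t^{-1/2}|(\psi,\vartheta,\Pi)(t,X(t))|^2$ is negligible.*

*Proof.* **Step 1 (Velocity and pressure).** Let
$$\mathsf H=t^{-1/2}(1-\zeta(\xi))\mathbf 1_{y>0},\qquad\Pi_0=p_v(\bar U)\phi+p_s(\bar U)\varsigma .$$
The equations give
$$
\psi_t=-(\Pi_0+F_0)_x-\mathcal R_2,\qquad F_0=\Delta P-\Pi_0-\Delta(\nu u_x),
$$
$$
\partial_t\Pi_0=\bar p_v\psi_x+\bar p_s\big(\Delta(k\theta_x/\theta)_x+\Delta Q\big)-\bar p_v\mathcal R_1-\bar p_s\mathcal R_3+O(|\bar U_t||\Phi|).
$$
We claim that
$$
\frac d{dt}\int\mathsf H\psi\Pi_0\,dx\approx\frac12\int\mathsf H_x\big(\Pi_0^2+|\bar p_v|\psi^2\big)\,dx .\tag{5.1}
$$
The error terms are of four kinds.

* By Lemma 4.1, $\|(\mathsf H\Pi_0)_x\|+\|(\mathsf H\bar p_s\psi)_x\|\le Ct^{-1/2}\mathcal D^{1/2}$ and $\|F_0\|_{L^2(y\ge\sqrt t)}\le C(\mathcal D^{1/2}+\|\Phi\|_\infty)$. After an integration by parts, the terms with $F_0$ and with the heat flux are $O(t^{-1/2}(\mathcal D+\mathcal D^{3/4}))$. The term with $\Delta Q$ obeys the same bound.
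* The terms in which a derivative falls on $\bar U$ are bounded by $\int\mathsf H(|\partial\bar U|+|\bar U_t|)|\Phi|^2\le\iota\mathcal D$, by (2.11) and (2.12).
* We have $\mathsf H_t=-\dot X\mathsf H_x+O(t^{-3/2})$, with $|\dot X|\le C\varepsilon$, and $\int\mathsf H_x|\Phi|^2\le C\mathcal D$.
* In $\mathcal R$, the term with $\dot Y$ gives $O(t^{-1/2}|\dot Y|\|\Phi\|_\infty)$. By Lemma 4.2, $\mathcal R^{\rm mod}$ gives $O(t^{-1/2}G)$ up to negligible terms, and $R$ gives a negligible term.

This proves (5.1). Since $|\int\mathsf H\psi\Pi_0|\le\iota$, the right-hand side of (5.1) is negligible. So is
$$\int\mathsf H_x(\Pi-\Pi_0)^2\le Ct^{-1}(\mathcal D+\|\Phi\|_\infty^2).$$

The function $\mathsf H_x\ge0$ has integral $t^{-1/2}$ and is supported in $\sqrt t\le y\le2\sqrt t$. Hence, for any $F$,
$$
t^{-1/2}F(X)^2\le2\int\mathsf H_xF^2dx+4\|F_x\|^2 .
$$
Taking $F=\psi$ and $F=\Pi$ proves the lemma for these two functions.

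**Step 2 (Temperature).** Multiply (4.3) by $V'$ and integrate. The term with $\mathcal L$ vanishes, and $\int\hat p_\theta V'=[S]\ne0$. The remainder is controlled by (4.4) with $y_0=0$. We obtain a perturbed Clausius–Clapeyron relation:
$$
|\vartheta(X)|\le C\big(|\Pi(X)|+\|\Pi_x\|_{H^1}+\|\vartheta_x\|+\varepsilon t^{1/4}\mathcal D^{1/2}\big).
$$
Thus $t^{-1/2}\vartheta(X)^2$ is negligible as well. ∎

### 5.3. High-order estimate and proof of Proposition 3.1

The vector $W=(\phi_x,\psi,\vartheta)$ satisfies
$$
W_t=\mathbb BW_{xx}+O\big(|\Phi|+|W_x|+|W_x|^2+|\mathcal R|+|\mathcal R_x|\big),
$$
with $\mathbb B$ as in (3.2). Let $\mathbb S(v,\theta)$ be the symmetric positive definite solution of $\mathbb S\mathbb B+\mathbb B^\top\mathbb S=I$, and set $E_1=\int\mathbb SW_x\cdot W_x\,dx$. We have
$$|\mathbb S_x|\le C(1+|W_x|),\qquad|\mathbb S_t|\le C(1+|W_x|^2+|W_{xx}|).$$
Therefore
$$
E_1'+\tfrac12\|W_{xx}\|^2\le C\big(\|\Phi\|^2+\|W_x\|^2+\|W_x\|_{L^4}^4+\|\mathcal R\|_{H^1}^2\big).
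$$
Use $\|W_x\|_{L^4}^4\le C\|W_x\|^3\|W_{xx}\|$, $\|W_x\|\le\varepsilon$ and $\|W_x\|^2\le\|W\|\|W_{xx}\|$. This gives
$$
E_1'+E_1\le C\big(\|\Phi\|^2+\|\mathcal R\|_{H^1}^2\big).
$$
By Lemmas 4.2(3) and 4.3, $\sup E_1\le C\varepsilon^3+\iota$. Together with Lemmas 4.3, 5.1 and 5.2, this proves Proposition 3.1. ∎

## Appendix A. Proof of (4.6)

**Lemma A.1.** *Under (3.3), estimate (4.6) holds. If $T=\infty$, then $Y=O(t^{1/4})$.*

*Proof.* We work in the coordinates $(t,y)$. For $|y|\le16t^{3/4}$,
$$
\partial_t\varsigma=\dot Y\bar s_y+\partial_y\big(\Delta(k\theta_y/\theta)+\dot X\varsigma\big)+\Delta Q-\mathcal R_3^C .
$$
This equation has no acoustic term.

For $1\le\tau\le8t^{3/4}$, call $\omega$ a *test function of scale $\tau$* if it is supported in $|y|\le2\tau$ and $|\omega|+\tau|\omega_y|+t|\omega_t|\le C$. Put $I_\tau=\int_{|y|\le2\tau}|\varsigma|\,dy$. For such $\omega$,
$$
\Big|\frac d{dt}\int\omega\varsigma-\dot Y\int\omega\bar s_y\Big|\le Ce_\tau,\tag{A.1}
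$$
where
$$
e_\tau=(\tau^{-1/2}+t^{-1/4})\mathcal D^{1/2}+(\tau^{-1}t^{-1/2}+t^{-1})I_\tau+\mathcal D+t^{-4/5}.
$$
This follows from four bounds:
$$\|\Delta(k\theta_y/\theta)+\dot Y\varsigma\|\le C\mathcal D^{1/2},\qquad|\dot X_0|\le Ct^{-1/2},$$
$$\int_{|y|\le2\tau}|\Delta Q|\le C(\mathcal D+t^{-1/4}\mathcal D^{1/2}),\qquad\int_{|y|\le2\tau}|\mathcal R_3^C|\le Ct^{-4/5}.$$

Let $\tau$ run over the dyadic numbers $\tau\ge\tau_0$, with $\tau_0$ large and fixed. By (H2) and Lemma 2.3, $|\int\zeta(y/\tau)\bar s_y|\ge c_0$. Hence
$$
\zeta_\tau:=\frac{\zeta(y/\tau)}{\int\zeta(y'/\tau)\bar s_y\,dy'}
$$
is a test function of scale $\tau$, with $\int\zeta_\tau\bar s_y=1$.

Use a dyadic partition of unity in $y$ to write $\zeta_\sharp\bar\theta_y=\sum_\tau\omega_\tau$. Only the scales $\tau\le4t^{3/4}$ occur. By Lemma 2.3(3), $\omega_\tau$ is $\iota\gamma_\tau$ times a test function of scale $\tau$, where
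$$
\gamma_\tau=t^{-1/2}e^{-c_0\tau^2/t}+(\tau+\sqrt t)^{-3/2}.
$$
Put
$$
\beta_\tau=\int\omega_\tau\bar s_y,\qquad\mathsf a_\tau=\int\zeta_\tau\varsigma,\qquad\mathsf b_\tau=\int(\omega_\tau-\beta_\tau\zeta_\tau)\varsigma .
$$
Then $|\beta_\tau|+t|\dot\beta_\tau|\le\iota\gamma_\tau$. By (A.1),
$$\dot{\mathsf a}_\tau=\dot Y+O(e_\tau),\qquad\dot{\mathsf b}_\tau=O(\iota\gamma_\tau e_\tau).$$
Consequently,
$$
\dot Y\int\omega_\tau\varsigma=\dot Y(\mathsf b_\tau+\beta_\tau\mathsf a_\tau)=\frac d{dt}\Big(\mathsf a_\tau\mathsf b_\tau+\frac12\beta_\tau\mathsf a_\tau^2\Big)+O(\iota\gamma_\tau I_\tau e_\tau).
$$
Since $I_\tau\le C\tau^{1/2}$, the sum of the expressions under the time derivative is bounded by $\iota\sum\gamma_\tau\tau\le\iota$. It remains to show that $\sum\gamma_\tau I_\tau e_\tau$ has a bounded time integral.

The terms $\mathcal D+t^{-4/5}$ in $e_\tau$ contribute $Ct^{-1/4}(\mathcal D+t^{-4/5})$, because $\sum\gamma_\tau\tau^{1/2}\le Ct^{-1/4}$. For the other terms, write $\tau=\Xi\sqrt t$. By (4.1),
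$$I_\tau\le Ct^{3/4}\,\Xi\,\langle\Xi\rangle^{1/2}\mathcal D^{1/2}.$$
The Gaussian part of $\gamma_\tau$ therefore contributes at most
$$
C\mathcal D\sum_\tau\Xi^{1/2}\langle\Xi\rangle^{3}e^{-c_0\Xi^2}\le C\mathcal D .
$$
For $\tau\le\sqrt t$, the algebraic part of $\gamma_\tau$ is bounded by a multiple of the Gaussian part. For $\tau>\sqrt t$, we use $I_\tau\le C\tau^{1/2}$ instead, and the algebraic part contributes
$$
C\sum_{\tau>\sqrt t}\tau^{-1}\big(t^{-1/4}\mathcal D^{1/2}+\tau^{1/2}t^{-1}\big)\le C\big(t^{-3/4}\mathcal D^{1/2}+t^{-5/4}\big).
$$
All these functions have bounded time integrals, which proves (4.6).

Finally, on an interval $[t_1,2t_1]$, take $\tau\sim\sqrt{t_1}$ in the relation $\dot Y=\dot{\mathsf a}_\tau+O(e_\tau)$. Both $|\mathsf a_\tau|$ and $\int_{t_1}^{2t_1}e_\tau\,dt$ are $O(t_1^{1/4})$. Summing over dyadic intervals gives $Y=O(t^{1/4})$. ∎
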